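\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ms}[1]{[\![\,#1\,]\!]}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact stiffnesses and charge-4 melting of the Larkin-Ovchinnikov soliton lattice in coupled Fermi tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain analytically the four stiffnesses that govern the Kosterlitz-Thouless melting of the Larkin-Ovchinnikov (LO) phase in a planar array of tunnel-coupled Fermi tubes. The calculation uses the self-consistent soliton lattice and is exact within weak-coupling mean-field theory at every field and temperature. Three stiffnesses are weighted means of two frequency sums, and the fourth is an explicit series. For small tunneling $t_\perp$, the standard unbinding criterion then gives the melting temperature $t_\perp\min(4r,1+r)/(8\sqrt2)$, where the ratio $r$ of stripe to phase stiffness is an explicit function of the polarization. We prove that $r<1$, so no charge density wave intervenes. A charge 4 superfluid appears when the density of excess fermions is below about $0.23\,\Delta_0/v$, with $\Delta_0$ the BCS gap and $v$ the Fermi velocity. The ratio $r$ vanishes along the whole BCS/LO boundary, up to the tricritical point.
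\end{abstract}
\maketitle

A striped superfluid in two dimensions can lose its order in several ways, because it supports vortices, dislocations and fractional composites of the two \cite{KT,AT,RV,BFK}. Depending on which defect unbinds first, it melts into a normal fluid, a charge density wave (CDW) or a charge 4 superfluid. The Larkin-Ovchinnikov (LO) state \cite{FF,LO} of a spin-imbalanced Fermi gas is the simplest example, and it is favored in arrays of one-dimensional (1D) tubes \cite{Parish,Liao}. Symmetry lists the possible melting routes. The choice among them is made by four stiffnesses, which must come from a microscopic model.

Lin, Li and Liu \cite{LLL} evaluated these stiffnesses numerically for coupled tubes, using a rigid sinusoidal order parameter. They found a Kosterlitz-Thouless (KT) temperature linear in the tunneling $t_\perp$, set by the fractional defects, and conjectured a charge 4 phase near the BCS/LO boundary, where their ansatz fails. Samokhin \cite{Samokhin} considered the two longitudinal stiffnesses of a single tube at low temperature, with a rigid profile. Later studies used Ginzburg-Landau or domain-wall approximations \cite{Radz,Hidaka}, or treated the collective modes of one tube \cite{DM}. Very recently Chen {\it et al.} \cite{Chen} computed relaxed stiffnesses numerically for the square-lattice Hubbard model. They found charge 4 melting of checkerboard states and, near half filling, melting of stripes into a CDW. In this work we calculate all four stiffnesses of the tube array analytically, throughout the LO phase, in Eqs.~(\ref{C}), (\ref{D}), (\ref{B}) and (\ref{A}). From them we obtain the slope of the KT temperature, establish the conjectured charge 4 phase within the framework of Ref.~\cite{LLL}, locate its boundary at small $t_\perp$, and exclude the CDW there.

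We begin with the effective theory. Let the tubes run along $z$, and let $\Delta_s(z)$ be the equilibrium stripe, of period $L=2\pi/Q$. A slow deformation $e^{i\theta}\Delta_s(z+u)$ costs
\begin{equation}
\Delta F=\frac12\int dx\,dz\,\left[A(Qu_x)^2+B(Qu_z)^2+C\theta_x^2+D\theta_z^2\right],
\end{equation}
where subscripts denote derivatives and the profile within a period is allowed to relax. Dislocations, vortices and half-vortex half-dislocation (HH) composites unbind at \cite{BFK,LLL}
\begin{equation}
T^u=\frac\pi2\sqrt{AB},\qquad T^\theta=\frac\pi2\sqrt{CD},\qquad T^{hh}=\frac{T^u+T^\theta}{4}.
\label{KTc}
\end{equation}
The route is therefore fixed by $r=\sqrt{AB/CD}$. Vortices unbind first for $r>3$, HH defects for $1/3<r<3$, and dislocations for $r<1/3$. Once dislocations are free, a half vortex costs only phase energy and unbinds at $T^\theta/4$. The charge 4 superfluid thus occupies $T^u<T<T^\theta/4$, which requires $r<1/4$. All our statements about melting refer to this criterion.

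The microscopic model is that of Refs.~\cite{Parish,LLL}. The fermions have a contact attraction, a Zeeman field $h$, and the dispersion $k_z^2/2m_f-2t_\perp\cos(k_xd)-\mu$, where $d$ is the tube spacing. We take the weak-coupling limit, in which $t_\perp$, $h$, $T$ and the zero-field gap $\Delta_0$ are small compared with $\mu$. The ratio $t_\perp/\Delta_0$ is arbitrary. The Fermi surface then has two sheets with $v_z=\pm v$ and $v_x=2t_\perp d\sin(k_xd)$, and the density of states per spin is $N=1/(\pi vd)$. The mean-field free energy density takes the quasiclassical form \cite{Eil}
\begin{equation}
\frac FN=\av{|\Delta|^2}\ln\frac T{T_c}+\ms{\av{|\Delta|^2}/\omega-2\,\overline{(\gamma-w)}},\qquad
\ms{\cdots}\equiv2\pi T\,{\rm Re}\sum_{\omega>0}(\cdots).
\label{F}
\end{equation}
Here $w=\omega+ih$ with $\omega$ a Matsubara frequency. Angular brackets denote a spatial average and the bar a Fermi-surface average. The Floquet exponent is $\gamma=w+\av{\Delta\Psi_2/\Psi_1}$, where $\Psi$ is the growing solution of
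\begin{equation}
{\bf v}\cdot\nabla\Psi=\hat M\Psi,\qquad
\hat M=\begin{pmatrix}w&\Delta\\ \Delta^*&-w\end{pmatrix}.
\end{equation}
The Green's function $\hat g=\left(\begin{smallmatrix}g&f_+\\ f_-&-g\end{smallmatrix}\right)$ obeys ${\bf v}\cdot\nabla\hat g=[\hat M,\hat g]$ and $\hat g^2=1$. It gives the variation
\begin{equation}
\delta\gamma=\av{g\,\delta w+\tfrac12(f_+\delta\Delta^*+f_-\delta\Delta)}.
\label{var}
\end{equation}
We set $v=1$ except where it is displayed. The natural units of stiffness are
\begin{equation}
C_0=\frac N2\overline{v_x^2}=\frac{t_\perp^2d}{\pi v},\qquad D_0=\frac N2v^2=\frac v{2\pi d},\qquad\sqrt{C_0D_0}=\frac{t_\perp}{\sqrt2\,\pi}.
\end{equation}

We use a known family of solutions \cite{BD}. Suppose that
\begin{equation}
\Delta''+2i\alpha\Delta'+2S\Delta-2|\Delta|^2\Delta=0
\label{NLS}
\end{equation}
with real $\alpha$ and $S$. Substitution shows that on the sheet $v_z=1$
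\begin{equation}
f_+=\frac{(w+i\alpha)\Delta+\Delta'/2}{\cal R},\qquad
f_-=\frac{(w+i\alpha)\Delta^*-\Delta^{*\prime}/2}{\cal R},\qquad
g=\frac{w^2+i\alpha w+(S-|\Delta|^2)/2}{\cal R},
\label{G}
\end{equation}
where the constant $\cal R$ is fixed by $\hat g^2=1$. The other sheet follows from $\Delta\to\Delta^*$.

The equilibrium LO state is the real soliton lattice with $\alpha=0$ \cite{BGK,BT,MN},
\begin{equation}
\Delta_s=-\phi'/\phi,\qquad\phi=b\,{\rm dn}(bz,\kappa),\qquad\kappa'=\sqrt{1-\kappa^2}=a/b,\qquad Q=\pi b/K.
\end{equation}
Here $S=a^2+b^2$ and $\phi'^2=(\phi^2-a^2)(b^2-\phi^2)$, and $K$, $E$ denote the complete elliptic integrals of modulus $\kappa$. The quasiparticle spectrum has gaps at $a<|\eps|<b$. We take from Refs.~\cite{BT,MN} that this state exists below a tricritical temperature $T_*$, between continuous transitions to the BCS state ($a\to0$) and to the normal state ($a\to b$). Define
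\begin{equation}
c=b^2-a^2,\qquad m=\av{\phi^2}=\frac{b^2E}K,\qquad p=\frac{m-a^2}c,\qquad q=\frac{b^2-m}c=1-p.
\end{equation}
Then $\av{\Delta_s^2}=S-2m=c(q-p)$, so $p<1/2$. Also ${\cal R}=R\equiv\sqrt{(w^2+a^2)(w^2+b^2)}$ and $\partial_w\gamma=(w^2+m)/R$.

The combination $\psi=\Psi_1-\Psi_2$ obeys the Lam\'e equation $\psi''=(w^2+S-2\phi^2)\psi$. Its Floquet solutions satisfy $\psi'/\psi=(\phi\phi'\pm wR)/(w^2+\phi^2)$, whence
\begin{equation}
\gamma=wR\,\av{(w^2+\phi^2)^{-1}}.
\label{gamma}
\end{equation}
Changing $Q$ at fixed shape is equivalent to changing $v$, and $\gamma$ is homogeneous of degree one in $(w,\Delta,v)$. Therefore
\begin{equation}
\Pi\equiv\partial_v\gamma=\gamma-\frac{w(w^2+S-m)}R=-\frac wR\Big\langle\frac{\phi'^2}{w^2+\phi^2}\Big\rangle.
\label{Pi}
\end{equation}
The parameters $a$ and $b$ are fixed by the gap equation and by stationarity in $Q$,
\begin{equation}
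\ln(T/T_c)+\ms{1/\omega-w/R}=0,\qquad\ms\Pi=0.
\label{eq}
\end{equation}
Our results are expressed through one function and its values at the gap edges,
\begin{equation}
I(\eps)=\ms{\frac w{(w^2+\eps^2)R}},\qquad X=-cI(a),\qquad Y=cI(b).
\end{equation}
We show below that $X$ and $Y$ are positive.

We first obtain the phase stiffnesses $C$ and $D$. A uniform phase gradient shifts $w$ to $w-i{\bf v}\cdot\nabla\theta/2$ inside $\gamma-w$. Since $v_x$ averages to zero on each sheet, a gradient along $x$ exerts no first-order force on the profile. The same holds for a tilt $u_x$. Hence $C=C_0\ms{\partial_w^2\gamma}$, where
\begin{equation}
\partial_w^2\gamma=\frac{cw}R\left(\frac q{w^2+b^2}-\frac p{w^2+a^2}\right).
\label{gww}
\end{equation}
This gives
\begin{equation}
C=C_0\,(pX+qY).
\label{C}
\end{equation}

A gradient along $z$ does distort the profile, because the current must pass through the nodes. To first order in $\alpha$, Eq.~(\ref{NLS}) is solved by $\Delta=\Delta_s+i\eta$ with $\Delta_s\eta'-\eta\Delta_s'=J-\alpha\Delta_s^2$ and $J$ constant. The identity $c^2/\Delta_s^2=\Delta_s^2-(\Delta_s'/\Delta_s)'$ gives the smooth solution
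\begin{equation}
\eta=\frac J{c^2}\Big(\Delta_s\int^z\Delta_s^2\,dz-\Delta_s'\Big)-\alpha z\Delta_s.
\end{equation}
Put $\nu_a=\alpha+J/c$ and $\nu_b=\alpha-J/c$. The secular part of $\eta$ is a mean twist $\theta_z=-(p\nu_a+q\nu_b)$, and the normalization becomes
\begin{equation}
\frac1{\cal R}=\frac1R\left[1-\frac{iw}2\left(\frac{\nu_a}{w^2+a^2}+\frac{\nu_b}{w^2+b^2}\right)\right].
\end{equation}
Insert Eq.~(\ref{G}) in Eq.~(\ref{var}), add the two sheets and use the gap equation. Real variations of $\Delta$ cancel at first order. An imaginary variation $i\,\delta\eta$ gives $\delta F=(N/2)\av{\delta\eta\,\Delta_s'}[\nu_aI(a)+\nu_bI(b)]$. The twisted state is therefore self-consistent exactly when $\nu_aX=\nu_bY$. Its current is
\begin{equation}
\frac{\partial F}{\partial\theta_z}=N\ms{i\,\delta\av g}=-\frac N2(p\nu_aX+q\nu_bY).
\end{equation}
Dividing by $\theta_z$, we find the harmonic mean of the same two numbers,
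\begin{equation}
D=D_0\left(\frac pX+\frac qY\right)^{-1}.
\label{D}
\end{equation}

We turn to the stripe stiffnesses $A$ and $B$. Every pair $(a,b)$ that satisfies the gap equation is an exact solution with its own period, and $B=d^2F/dQ^2$ along this branch. Equation (\ref{var}) gives $d\gamma=\Pi\,d\ln Q+(w/2R)\,d\av{\Delta_s^2}$. It follows that $Q\,dF/dQ=-2N\ms\Pi$ on the branch. Differentiating Eq.~(\ref{Pi}), we also get
\begin{equation}
d\Pi=\Pi\,d\ln Q+\frac{cw}{2R}\left(\frac{q\,da^2}{w^2+a^2}-\frac{p\,db^2}{w^2+b^2}\right),\qquad
d\ln Q=\frac{p\,da^2}{2a^2}+\frac{q\,db^2}{2b^2},
\end{equation}
where the second relation is the standard derivative of $K$. At equilibrium $d\ms\Pi=-(qX\,da^2+pY\,db^2)/2$, while the gap equation requires $X\,da^2=Y\,db^2$. Thus
\begin{equation}
B=D_0\,\frac4{Q^2}\left(\frac p{a^2X}+\frac q{b^2Y}\right)^{-1}.
\label{B}
\end{equation}

Under a tilt, a quasiparticle crosses the stripes with speed $1\pm v_xu_x$. Hence $A=-(4C_0/Q^2)\ms{\partial_v^2\gamma}$. A change of $v$ destroys the solvability of the potential, so we construct $\Phi=(R/w)\partial_v^2\gamma$ from its poles. Replace $\Delta_s$ by $\lambda\Delta_s$. By homogeneity, $\partial_v^2\gamma=(w^2\partial_w^2+2w\partial_w\partial_\lambda+\partial_\lambda^2)\gamma$ at $\lambda=1$. The discriminant ${\cal T}=2\cosh\gamma L$ is entire in $w^2$ and $\lambda$, and it equals 2 at $w=0$ because $\av{\Delta_s}=0$. Derivatives with respect to any two parameters obey
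\begin{equation}
\partial\partial'\gamma=\frac{\partial\partial'{\cal T}}{2L\sinh\gamma L}-L\coth(\gamma L)\,\partial\gamma\,\partial'\gamma.
\label{disc}
\end{equation}
At $\lambda=1$, $\sinh\gamma L$ is $wR$ times an entire function with simple zeros at the closed gaps $w^2=-\eps_n^2$. Writing $R_\eps=|(\eps^2-a^2)(\eps^2-b^2)|^{1/2}$, we locate these from Eq.~(\ref{gamma}):
\begin{equation}
\eps_nR_{\eps_n}\av{(\eps_n^2-\phi^2)^{-1}}=nQ/2,\qquad\eps_n>b,\quad n=2,3,\dots
\end{equation}
So $\Phi$ is meromorphic in $w^2$, with at most simple poles at $-a^2$, $-b^2$ and $-\eps_n^2$. It decays on large circles passing between the poles, by the usual expansion
\begin{equation}
\gamma=w+\frac{\av{\Delta^2}}{2w}-\frac{\av{\Delta^4+v^2\Delta'^2}}{8w^3}+\frac{\av{2\Delta^6+10v^2\Delta^2\Delta'^2+v^4\Delta''^2}}{32w^5}+\dots
\label{GL}
\end{equation}

At a gap edge, Eq.~(\ref{disc}) shows that the singularity of $\partial_v^2\gamma$ is that of Eq.~(\ref{gww}) multiplied by $(\Pi/\partial_w\gamma)^2$. This factor is $-a^2q^2/p^2$ at $a$ and $-b^2p^2/q^2$ at $b$. At a closed gap, the perturbation opens a gap of half-width $|\lambda-1|V_n$. Near $w_n=i\eps_n$ we then have $\gamma\simeq{\rm const}+\partial_w\gamma\sqrt{(w-w_n)^2+(\lambda-1)^2V_n^2}$. Collecting the poles,
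\begin{equation}
\Phi=\frac{ca^2q^2/p}{w^2+a^2}-\frac{cb^2p^2/q}{w^2+b^2}-\sum_n\frac{W_n}{w^2+\eps_n^2},\qquad W_n=2(\eps_n^2-m)V_n^2\ge0.
\label{Phi}
\end{equation}

The matrix element $V_n$ can be evaluated exactly. Write the Bogoliubov equations as $\eps\psi_1=\psi_2'+\Delta_s\psi_2$ and $\eps\psi_2=-\psi_1'+\Delta_s\psi_1$. The Bloch solution at $\eps=\eps_n$ has
\begin{equation}
U\equiv\psi_2^2=(\eps^2-\phi^2)\exp\Big[2i\eps R_\eps\int_0^z\frac{dz}{\eps^2-\phi^2}\Big],
\end{equation}
and $\av{|\psi_1|^2}=\av{|\psi_2|^2}=\eps^2-m$. Thus $V_n=|\av{\cal F}|/(\eps^2-m)$, where ${\cal F}=\Delta_s\psi_1\psi_2=(\Delta_sU'/2+\Delta_s^2U)/\eps$. A shift by $L/2$ reverses $\Delta_s$ and maps $(\psi_1,\psi_2)$ to a multiple of $(\psi_2,-\psi_1)$. It multiplies $\cal F$ by $(-1)^{n+1}$, so only odd $n$ contribute. A shift by the imaginary period $2iK'/b$, with $K'=K(\kappa')$, multiplies $\cal F$ by $e^{-2\Lambda_n}$, where
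\begin{equation}
\Lambda_n=2\eps_nR_{\eps_n}\int_0^a\frac{dy}{(\eps_n^2-y^2)\sqrt{(a^2-y^2)(b^2-y^2)}}.
\end{equation}
The rectangle spanned by the two shifts contains one pole, at $z_0=iK'/b$. In terms of $y=z-z_0$, the function $\Delta_s=1/y+\dots$ is odd, and $U=U_0(y^{-2}+\text{even terms})(1+2i\eps R_\eps y^3/3+\dots)$ with $|U_0|=e^{-\Lambda_n}$. The residue of $\cal F$ is therefore $iR_\eps U_0$, and Cauchy's theorem gives $|\av{\cal F}|=QR_\eps/\sinh\Lambda_n$. We arrive at
\begin{equation}
A=C_0\,\frac4{Q^2}\Big[\frac{a^2q^2}pX+\frac{b^2p^2}qY+\sum_{n=3,5,\dots}W_nI(\eps_n)\Big],\qquad
W_n=\frac{2Q^2R_{\eps_n}^2}{(\eps_n^2-m)\sinh^2\Lambda_n}.
\label{A}
\end{equation}

The total weight of this series is known in closed form. By Eq.~(\ref{GL}), $\partial_v^2\gamma$ and $\Pi$ have the same leading term, which is $-\av{\Delta_s'^2}/4w^3=-\av{\phi'^2}/w^3$. The identity $\av{(\phi\phi')'}=0$ gives $\av{\phi'^2}=c(b^2p-a^2q)/3$. Comparison with Eq.~(\ref{Phi}) yields
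\begin{equation}
\sum_nW_n=c\left[\frac{b^2p-a^2q}3+\frac{a^2q^2}p-\frac{b^2p^2}q\right].
\label{sum}
\end{equation}
As a check, let $a\to0$. Then $W_n\to2Q^2k^2/\sinh^2(\pi k/b)$, where $k=(\eps_n^2-b^2)^{1/2}$ has spacing $Q$. Both sides of Eq.~(\ref{sum}) tend to $Qb^3/3\pi$.

We now show that all four stiffnesses are positive at every $T>0$ in the LO phase. Let $\chi(\sigma)=\ms{w/(w^2+\sigma)-1/\omega}$ with $\sigma=\eps^2$. This is the normal-state pair susceptibility at momentum $2\eps$. It is a sum of digamma functions of $h\pm\eps$ and is symmetric under $h\leftrightarrow\eps$. With $\zeta_y=\cosh(y/T)$, its spectral representation may therefore be written as
\begin{equation}
\chi={\rm const}+{\rm P}\!\int_0^\infty\frac{y\sinh(y/T)\,dy}{(y^2-h^2)(\zeta_y+\zeta)},\qquad\zeta=\zeta_\eps,
\end{equation}
where the ultraviolet logarithm is absorbed in the constant. Consequently
\begin{equation}
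\partial_\zeta\big[(\zeta+\zeta_h)^2\partial_\zeta\chi\big]=-2(\zeta+\zeta_h)\int_0^\infty\frac{\zeta_y-\zeta_h}{y^2-h^2}\,\frac{y\sinh(y/T)\,dy}{(\zeta_y+\zeta)^3}<0.
\label{conc}
\end{equation}
Hence $\chi'(\sigma)=-\ms{w/(w^2+\sigma)^2}$ changes sign at most once, from positive to negative.

Next we express $X$, $Y$ and $\ms\Pi$ as integrals over the gap $a^2<\sigma<b^2$. With $M(\sigma)=\av{\phi/(\phi+\eps)}$,
\begin{equation}
X=\frac2\pi\int\frac{\chi'R_\eps\,d\sigma}{\sigma-a^2},\qquad
Y=-\frac2\pi\int\frac{\chi'R_\eps\,d\sigma}{b^2-\sigma},\qquad
\ms\Pi=\frac2\pi\int\chi'R_\eps M\,d\sigma.
\label{rep}
\end{equation}
The first two follow by differentiating the dispersion relations of $[(w^2+b^2)/(w^2+a^2)]^{\pm1/2}$. For the third, note that ${\rm P}\av{\phi/(\eps^2-\phi^2)}=0$ in the gap. Equation (\ref{gamma}) then gives the decay rate $\gamma_g={\rm Re}\,\gamma=R_\eps\av{1/(\eps+\phi)}$, which obeys $d\gamma_g/d\eps=(m-\sigma)/R_\eps$. Thus $R_\eps M=R_\eps-\eps\gamma_g$ and
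\begin{equation}
2\frac{d(R_\eps M)}{d\sigma}=\frac{S-m-\sigma}{R_\eps}-\frac{\gamma_g}\eps.
\end{equation}
By Eq.~(\ref{Pi}), the right side is the spectral density of $-\Pi/w$. An integration by parts gives $\Pi=-(2w/\pi)\int R_\eps M\,d\sigma/(w^2+\sigma)^2$, as required.

At equilibrium the measure $\chi'R_\eps M\,d\sigma$ has zero total weight and one sign change. Its integral against a decreasing function is therefore positive, and against an increasing function negative. Now $M$ decreases while $\eps M$ increases. So $1/[(\sigma-a^2)M]$ decreases and $1/[(b^2-\sigma)M]$ increases, which proves $X>0$ and $Y>0$. The argument also applies on the BCS/LO line $a=0$, with $M$ replaced by the finite limit of $KM$.

It remains to treat $I(\eps)$ for $\eps>b$. Put $\sigma=a^2+c\sin^2\vartheta$, so that
\begin{equation}
I(\eps)=\frac2\pi\int_0^{\pi/2}d\vartheta\,\frac{\chi(\sigma)-\chi(\eps^2)}{\eps^2-\sigma}\ \ge\ \frac2\pi\int_0^{\pi/2}d\vartheta\,\frac{\chi(\sigma)-\chi(b^2)}{\eps^2-\sigma}.
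\end{equation}
The integral of the last numerator alone is $-\int\vartheta\chi'd\sigma$. It is positive because $\vartheta/(M\sin2\vartheta)$ increases. That numerator changes sign at most once, from negative to positive, and $1/(\eps^2-\sigma)$ increases. Hence $I(\eps)>0$, and $A,B,C,D>0$.

We can now determine the melting route. For $t_\perp\ll\Delta_0$ at fixed $h/\Delta_0$, the KT temperatures lie far below the quasiparticle gap and we may set $T=0$ in the stiffnesses. The known solution of Eq.~(\ref{eq}) is then $c=\Delta_0^2$ and $h=2bE/\pi$, with $a<h<b$ \cite{BGK,MN}. The excess density per tube is $n_\uparrow-n_\downarrow=Q/\pi=\Delta_0/(v\kappa K)$. The frequency sums become integrals, which give
\begin{equation}
X=Y=1,\qquad0<I(\eps)=\frac12\int_0^\infty\frac{dy}{(y+\eps^2-a^2)\sqrt{y(y+c)}}\le\frac1c\quad(\eps\ge b).
\end{equation}
Thus $C=C_0$ and $D=D_0$ at every field, the latter in agreement with Ref.~\cite{Samokhin}. Equation (\ref{KTc}) gives the melting temperatures of the LO phase and, when it exists, of the charge 4 phase:
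\begin{equation}
T_{LO}=\frac{t_\perp}{8\sqrt2}\min(4r,\,1+r),\qquad T_4=\frac{t_\perp}{8\sqrt2}.
\label{main}
\end{equation}
Here we have used $r<1$, which we prove next.

Set $b=1$ and $\tau=\kappa'^2$, so that $m=p+\tau q$. Then
\begin{equation}
\beta\equiv\frac B{D_0}=\frac{4K^2\tau}{\pi^2m}=\frac{4\kappa'^2K^3}{\pi^2E}.
\end{equation}
This is the ratio of the normal to the LO spin susceptibility, as it should be when each node holds one fermion. It differs from the field-independent modulus of Ref.~\cite{Samokhin}, which omits relaxation and interband terms. Bounding the series in Eq.~(\ref{A}) by zero from below, and by Eq.~(\ref{sum}) divided by $c$ from above, we get
\begin{equation}
r_-^2\equiv\frac{4K^2\beta}{\pi^2}\Big(\frac{\tau q^2}p+\frac{p^2}q\Big)\le r^2\le
\frac{4K^2\beta}{\pi^2}\Big(\frac{2\tau q^2}p+\frac{p-\tau q}3\Big)\le
r_+^2\equiv\frac{4K^2\beta}{\pi^2}\Big(\frac{2\tau q^2}p+\frac p3\Big).
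\label{bounds}
\end{equation}
The Cauchy-Schwarz inequality gives $r_-\ge\beta$. With ${\cal D}=\tau\,d/d\tau$, the standard derivatives of $K$ and $E$ read
\begin{equation}
{\cal D}\ln K=-\frac p2,\qquad{\cal D}\ln m=\frac p2+\frac{\tau q}{2m},\qquad{\cal D}p=\frac{p^2-\tau q^2}{2(1-\tau)}.
\end{equation}
The ratio $\rho=p/q$ therefore obeys ${\cal D}\ln\rho=(\rho-\tau/\rho)/[2(1-\tau)]$. Wherever $\rho\le\tau^{1/4}$ this is at most $\tau^{1/4}/[2(1+\sqrt\tau)]<1/4$. In that case $\rho/\tau^{1/4}$ would keep decreasing up to $\tau=1$, contradicting $\rho(1)=1$. So $\rho>\tau^{1/4}$, and the inequality of arithmetic and geometric means gives $\rho^2+2\tau\rho>3\tau$. This says that the middle bracket in Eq.~(\ref{bounds}) is less than $m$. Hence
\begin{equation}
\frac{4\kappa'^2K^3}{\pi^2E}\le r\le\frac{4\kappa'K^2}{\pi^2}<1.
\label{rone}
\end{equation}
The last step holds because $\pi/2K$ is the arithmetic-geometric mean of $1$ and $\kappa'$. Vortices thus never unbind first. At high field $r\to1$ and $T_{LO}\to t_\perp/(4\sqrt2)=0.177\,t_\perp$. For comparison, the stiffnesses quoted in Ref.~\cite{LLL} give $T^{hh}=0.155\,t_\perp$, at a field $h/\mu\approx0.57$ well outside weak coupling.

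\begin{table}
\caption{The bounds (\ref{bounds}), to be compared with $1/16=0.0625$ and $1/9=0.1111$.}
\label{tab}
\begin{tabular}{ccccccc}
\hline\hline
$\kappa'$&$K$&$E$&$p$&$r_-^2$&$r_+^2$&$(n_\uparrow-n_\downarrow)v/\Delta_0$\\ \hline
0.05&4.3841&1.0049&0.2273&0.0486&0.0588&0.2284\\
0.06&4.2026&1.0067&0.2368&0.0634&0.0744&0.2384\\
0.08&3.9167&1.0109&0.2533&0.0959&0.1079&0.2561\\
0.09&3.7999&1.0134&0.2607&0.1133&0.1257&0.2642\\ \hline\hline
\end{tabular}
\end{table}

The same bounds locate the charge 4 phase. Both $p$ and $\beta$ increase with $\tau$, since $\rho^2>\tau$ and ${\cal D}\ln\beta=1-3p/2-\tau q/2m>0$. At $\kappa'=0.2$ we have $p=0.321$ and $\beta=0.423$, so $r>1/3$ for all $\kappa'\ge0.2$. For $\kappa'\le0.2$ we have $p<1/3$ and $\tau q/p<\tau^{3/4}<0.1$. Then
\begin{equation}
{\cal D}\ln(K^2\beta)=1-\frac{5p}2-\frac{\tau q}{2m}>0,\qquad
{\cal D}\ln\frac{\tau q^2}p\ge1-\frac{p+2p^2/q}{2(1-\tau)}>0,
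\end{equation}
so both $r_+$ and $r_-$ increase. The four entries of Table~\ref{tab} therefore suffice. In units of $\Delta_0/v$, the charge 4 superfluid is present at all excess densities below $0.228$ and absent above $0.239$. Dislocations unbind first below $0.256$, and HH defects unbind first above $0.265$. The charge 4 window is narrow in field, extending less than one percent above the lower critical field $2\Delta_0/\pi$. It is much wider in the polarization, which is the quantity controlled in cold atom experiments, and reaches about $0.18\,\Delta_0/\mu$.

For larger $t_\perp$ the temperature dependence of the stiffnesses matters. Consider the BCS/LO line at any fixed $T<T_*$. As $a\to0$ we have $K\to\infty$ and $p\simeq1/K$, while $X$ and $Y$ have positive limits. Equations (\ref{C}), (\ref{D}), (\ref{B}), (\ref{A}) and (\ref{sum}) give
\begin{equation}
\frac C{C_0}\to Y,\qquad\frac D{D_0}\to Y,\qquad\frac B{D_0}\simeq\frac{4X}{\pi^2}\kappa'^2K^3,\qquad\frac A{C_0}\propto K,\qquad r=O(\kappa'K^2)\to0.
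\end{equation}
So whenever $T<Yt_\perp/(8\sqrt2)$, with $Y$ evaluated on this line, there is an interval of fields above the line in which $T^u<T<T^\theta/4$. A charge 4 superfluid then separates the BCS and LO phases, as conjectured in Ref.~\cite{LLL}. Of the two inequalities $A<C$ and $B<D$ anticipated there, only the second survives in this limit. Relaxation is essential here, since a rigid profile would give $B/D_0=A/C_0$, which diverges. The softness of a dilute array of walls is familiar from commensurate-incommensurate transitions \cite{Copper} and quantum Hall bilayers \cite{Hanna}, and was discussed for LO states in Ref.~\cite{Radz}.

On the normal side, $c\to0$ at fixed $T>0$. The ratio $B/D$ lies between $4a^2/Q^2$ and $4b^2/Q^2$ and tends to one. Since $p,q\to1/2$, the first two terms of $A$ approach $C$. Expanding Eq.~(\ref{sum}) with $q-p=(b-a)/[2(b+a)]+O(c^3)$ shows that the series is $O(c^4)$. It is negligible against $X+Y\simeq-c^2\chi''/2$, where $\chi''<0$ by Eq.~(\ref{conc}). Hence $r\to1$, and HH defects drive the transition.

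The two boundaries meet at the tricritical point, near which $a,b\ll T$. To leading order there, $I(\eps)=\ell(\eps^2-\eps_0^2)$ with $\ell=-\ms{w^{-5}}>0$. The condition $\ms\Pi=0$ makes $\eps_0^2$ the mean of $\sigma$ over the gap with weight $R_\eps\,d\sigma/\sqrt\sigma$, so $\eps_0^2\le S/2$. Thus $X\le Y$, which implies $B/D\le\beta$ and $C/C_0\ge\ell c^2/2$. Using Eq.~(\ref{GL}) in $\ms{\partial_v^2\gamma}=\ms{\partial_v^2\gamma-\partial_v\gamma}$, we find
\begin{equation}
\frac A{C_0}=\frac{\ell\av{\Delta_s''^2}}{Q^2}=\frac{\ell\av{\Delta_s'^2(2S-6\Delta_s^2)}}{Q^2}\le\frac{8\ell S\av{\phi'^2}}{Q^2}.
\end{equation}
Together with $(1+\tau)(p-\tau q)\le(1-\tau)(p+\tau q)$, these give $r\le(2/\sqrt3)\,4\kappa'K^2/\pi^2<2/\sqrt3$. The CDW route is closed in this region as well. For $t_\perp\gg\Delta_0$, melting can occur only close to the mean-field boundaries, where a stiffness becomes small. At any fixed $0<T<T_*$ the LO phase then melts into the charge 4 superfluid at its low-field end, and through HH defects at its high-field end.

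These results have three limitations. First, we have not proved $r<3$ in the interior of the LO phase at intermediate temperatures, which is the relevant region for $t_\perp\sim\Delta_0$, although the formulas for the stiffnesses hold there. Second, Eq.~(\ref{KTc}) uses harmonic stiffnesses, as in Refs.~\cite{LLL,Chen}. Bound defect pairs and the wandering of walls will shift the thresholds of Table~\ref{tab} by amounts that we have not calculated. Third, mean-field theory omits the quantum fluctuations of individual tubes. These are suppressed by sufficient tunneling \cite{Lutchyn}, but they can change the power of $t_\perp$ in Eq.~(\ref{main}) as $t_\perp\to0$ \cite{ZL}.

To conclude, we have solved for the four Goldstone stiffnesses of the self-consistent LO state of coupled tubes at weak coupling, for all fields and temperatures, and shown that they are positive. For small tunneling they give an explicit melting temperature, exclude a vestigial CDW, and place the charge 4 superfluid below an excess density of about $0.23\,\Delta_0/v$. For large tunneling the charge 4 phase borders the BCS/LO line at every temperature below the tricritical point.

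\end{document}
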